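\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Minimal growth rates]{Minimal exponential growth rates of coprime
Baumslag-Solitar groups and of lamplighter groups with abelian lamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every integer $n\geq2$ the minimal exponential growth rates of
$BS(1,\pm n)$ and of $\mathcal L_n=(\Z/n\Z)\wr\Z$ are attained on the canonical
generators. Bucher and Talambutsa showed this for $BS(1,p)$ and $\mathcal L_p$
with $p$ prime. More generally, we compute the minimal growth rate of $A\wr\Z$
for every finitely generated abelian group $A$, and we show that for coprime
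$n>|m|\geq1$ the minimal growth rate of $BS(m,n)$ is the canonical growth rate of
its metabelian quotient. For $BS(2,3)$ it is the positive root of
$x^5-x^3-4x^2-4x-2$, and no generating set attains it.
\end{abstract}
\maketitle

\section{Introduction}

For a group $G$ with a finite generating set $S$, write $\ell_{G,S}$ for the word
length and $F_{G,S}(N)$ for the number of elements of length at most $N$. The
\emph{exponential growth rate} of $(G,S)$ and the \emph{minimal growth rate} of
$G$ are
\[
\omega(G,S)=\lim_{N\to\infty}F_{G,S}(N)^{1/N}=\inf_{N\geq1}F_{G,S}(N)^{1/N},
\qquad \Omega(G)=\inf_{|S|<\infty}\omega(G,S).
\]
The last infimum is attained for non-elementary hyperbolic groups \cite{FS}, but
not for all groups \cite{Sambusetti,Wilson}. Its value is rarely known. It equals
$2d-1$ for the free group of rank $d$, while for closed surface groups of genus
at least two only estimates are available; see \cite{FKT} for recent ones.

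We study the Baumslag-Solitar groups and the lamplighter groups
\[
BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle,\qquad
\mathcal L_n=\langle a\mid a^n\rangle\wr\langle t\rangle .
\]
The growth of $BS(1,n)$ with respect to $\{a,t\}$ was found by Collins, Edjvet
and Gill \cite{CEG}, and Taback and Walker \cite{TW} later derived the growth
rate in a simpler way. For $\mathcal L_n$ it follows from the work of Parry
\cite{Parry}. Mann \cite{Mann} proved that $\Omega(G)\geq(1+\sqrt5)/2$ for every
HNN extension in which one of the associated subgroups is proper. Bucher and
Talambutsa \cite{BT} showed that for a prime $p$ the set $\{a,t\}$ realizes
$\Omega(BS(1,p))$ and $\Omega(\mathcal L_p)$, and deduced that
$\Omega(\Z\wr\Z)=1+\sqrt2$. Our first result removes the primality assumption.

\begin{thm}\label{thm:cyclic}
For every integer $n\geq2$ the set $\{a,t\}$ realizes the minimal growth rates of
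$\mathcal L_n$, $BS(1,n)$ and $BS(1,-n)$. If $n=2k+1$, all three are equal to the
positive root of
\[
x^{k+1}-x^k-2(x^{k-1}+\dots+x+1).
\]
If $n=2k$, then $\Omega(\mathcal L_n)$ is the positive root of
$x^{k+1}-x^k-2(x^{k-1}+\dots+x+1)+1$, and $\Omega(BS(1,\pm n))$ is the positive
root $\beta_n$ of
\[
x^{n+1}-x^n-2(x^{n-1}+\dots+x+1)+2x^k .
\]
\end{thm}

Both halves of this theorem are special cases of wider statements. For $c\geq1$
put $J_c=\{j\in\Z:-c/2<j\leq c/2\}$, and let
\[
f_c(z)=\sum_{j\in J_c}z^{|j|},\qquad f_\infty(z)=\frac{1+z}{1-z}
\]
be the growth series of $\Z/c\Z$ and of $\Z$. Write a finitely generated abelian
group as
\begin{equation}\label{eq:A}
A=\Z^d\oplus\Z/n_1\Z\oplus\dots\oplus\Z/n_k\Z,\qquad n_{j+1}\mid n_j,
\end{equation}
and put $f_A=f_\infty^d f_{n_1}\cdots f_{n_k}$. For $A\neq0$ let $\gamma_A$ be
the reciprocal of the solution of $zf_A(z)=1$ in $(0,1)$. We abbreviate
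$\gamma_{\Z/n\Z}$ to $\gamma_n$.

\begin{thm}\label{thm:wreath}
For every nontrivial finitely generated abelian group $A$ we have
\[
\Omega(A\wr\Z)=\gamma_A .
\]
This value is realized by $t$ together with one generator of each cyclic summand
in \eqref{eq:A}.
\end{thm}

For instance, $\Omega(\Z^3\wr\Z)=2+\sqrt5$.

Next let $m,n$ be coprime with $n>|m|\geq1$, and put $\lambda=n/m$. Let
$\Gamma_\lambda=\Z[1/mn]\rtimes\Z$, where $t=(0,1)$ acts as multiplication by
$\lambda$, and let $a=(1,0)$. There is a natural epimorphism
$BS(m,n)\to\Gamma_\lambda$, which is an isomorphism when $|m|=1$.

\begin{thm}\label{thm:BS}
For coprime integers $n>|m|\geq1$ we have
\[
\Omega(BS(m,n))=\Omega(\Gamma_{n/m})=\omega(\Gamma_{n/m},\{a,t\}).
\]
This number is an effectively computable algebraic integer in the interval
$[\gamma_n,\gamma_{n+|m|}]$. If $|m|\geq2$, no generating set of $BS(m,n)$
realizes it. For $BS(2,3)$ it is the positive root $2.039\ldots$ of
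$x^5-x^3-4x^2-4x-2$.
\end{thm}

For general $|m|\geq2$ we obtain an algorithm rather than a closed formula, and
we do not treat the case $\gcd(m,n)>1$.

As in \cite{BT}, most of our lower bounds come from free submonoids. There,
freeness is checked on the Bass-Serre tree, and primality guarantees that an
element fixing a vertex permutes its direct descendants trivially or
transitively. The resulting bound for HNN extensions \cite[Theorem 2]{BT} becomes
false for composite index (Remark \ref{rem:simple}). We check freeness with Fox
derivatives instead. For two generators we use the families of words found in
\cite{BT}, with new proofs. In a wreath product, however, different generators
may account for different parts of $A$, so all of them have to be used at once.
We attach an integer $c_i$ to each generator but one, construct a free monoid
whose weight is controlled by $z\prod f_{c_i}$, and compare this product with
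$zf_A$.

Bartholdi and Erschler \cite{BE} observed that lamp generators can be made to
commute on large balls by placing them far apart. Combining this idea with our
lower bounds gives more infima which can be computed but are not attained.

\begin{corollary}\label{cor:nonabelian}
Let $F$ be a finitely generated nonabelian group with $F/[F,F]\cong\Z^d$,
$d\geq1$. Then $\Omega(F\wr\Z)=\gamma_{\Z^d}$, and no generating set of $F\wr\Z$
realizes this value.
\end{corollary}

Throughout the paper $z$ is a real number with $0<z<1$.

\section{Fox derivatives for a split extension}\label{sec:fox}

Let $\Lambda=\Z[\tau^{\pm1}]$ and let $M$ be a $\Lambda$-module. The group
$M\rtimes\Z$ has the multiplication $(v,h)(v',h')=(v+\tau^hv',h+h')$. We get
$A\wr\Z$ from $M=A[\tau^{\pm1}]$, and $\Gamma_\lambda$ from $M=\Z[1/mn]$ with
$\tau$ acting as $\lambda$. We call $h$ the \emph{height} of $(v,h)$. Heights
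pull back along any epimorphism $\pi\colon G\to M\rtimes\Z$.

We write $h(w)$ for the height of a word $w$ and $|w|$ for its number of letters.
A set $C$ of words has the \emph{weight} $W_C(z)=\sum_{g\in C}z^{|g|}$. It is
\emph{free} if different finite sequences of its elements have different products
in $M\rtimes\Z$. An element $b\in\ker\pi$ is \emph{independent} if for all
$p_1,\dots,p_D\in G$ of strictly increasing heights the $2^D$ products
$\prod_ip_ib^{\epsilon_i}p_i^{-1}$, $\epsilon_i\in\{0,1\}$, are distinct.

\begin{lem}\label{lem:count}
Let $\pi\colon G\to M\rtimes\Z$ be an epimorphism, let $S$ be a finite generating
set of $G$, and let $z<1/\omega(G,S)$. Let either $\theta=1$, or
$\theta=1+z^{\ell_{G,S}(b)}$ for an independent element $b$. Suppose that
$\mathcal W$ is a set of finite sequences $(g_1,\dots,g_D)$ of words in $S$ of
positive height, whose products are distinct in $M\rtimes\Z$. Then
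\[
\sum_{\mathcal W}z^{|g_1|+\dots+|g_D|}\,\theta^D<\infty .
\]
In particular $\theta\,W_C(z)<1$ for every free set $C$ of words of positive
height.
\end{lem}

\begin{proof}
The series $\sum_{g\in G}z^{\ell_{G,S}(g)}$ converges, which settles the case
$\theta=1$. In the other case put $p_i=g_1\cdots g_{i-1}$ and consider
\[
b^{\epsilon_1}g_1\cdots b^{\epsilon_D}g_D=
\Big(\prod_ip_ib^{\epsilon_i}p_i^{-1}\Big)g_1\cdots g_D .
\]
The image of this element under $\pi$ determines $(g_1,\dots,g_D)$, and
independence then determines the $\epsilon_i$. So these elements are distinct,
and the sum converges again. For the set of all sequences in $C$ the sum is
$\sum_D(\theta W_C(z))^D$.
\end{proof}

Fix letters $s_0,\dots,s_r$ with heights $h_0>0$ and $h_1,\dots,h_r\geq0$. The
Fox derivatives \cite{Fox} of a word in the $s_i^{\pm1}$, evaluated in $\Lambda$,
are given by
\[
\partial_is_j=\delta_{ij},\qquad \partial_is_j^{-1}=-\delta_{ij}\tau^{-h_j},
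\qquad \partial_i(ww')=\partial_iw+\tau^{h(w)}\partial_iw'.
\]
Induction on $|w|$ shows that
\begin{equation}\label{eq:fox}
\sum_{i=0}^r(\tau^{h_i}-1)\,\partial_iw=\tau^{h(w)}-1 .
\end{equation}
It also shows that if $s_i=(v_i,h_i)\in M\rtimes\Z$, then $w$ represents
$(v(w),h(w))$ with $v(w)=\sum_i(\partial_iw)v_i$. Put
\[
u_i=(\tau^{h_0}-1)v_i-(\tau^{h_i}-1)v_0 ,
\]
so that $u_i=0$ if and only if $s_i$ commutes with $s_0$. From \eqref{eq:fox} we
obtain
\begin{equation}\label{eq:u}
\sum_{i=1}^r(\partial_iw)\,u_i=(\tau^{h_0}-1)\,v(w)-(\tau^{h(w)}-1)\,v_0 .
\end{equation}
Thus the left-hand side depends only on the element represented by $w$.

The next definition takes the place of the ping-pong lemma. The \emph{lowest
term} of a nonzero Laurent polynomial is its nonzero term of least exponent, and
its coefficient is the \emph{lowest coefficient}. Let $c_1,\dots,c_r\geq2$ be
integers. A set $C$ of words of positive height is a
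\emph{$(c_1,\dots,c_r)$-code} if the following holds whenever two different
sequences in $C$ have products $w,w'$ of the same height:
\begin{quote}
there is an $i\geq1$ with $\partial_iw\neq\partial_iw'$, and for the largest such
$i$ the lowest coefficient of $\partial_iw-\partial_iw'$ is not divisible by
$c_i$.
\end{quote}
This notion depends on the heights of the letters, but not on $M$. We give two
ways of constructing codes.

\begin{lem}\label{lem:elliptic}
Suppose that $h_r=0$ and that $C$ is a $(c_1,\dots,c_{r-1})$-code in
$s_0,\dots,s_{r-1}$. Then $\{s_r^jg:j\in J_{c_r},\ g\in C\}$ is a
$(c_1,\dots,c_r)$-code of weight $f_{c_r}W_C$.
\end{lem}

\begin{proof}
For $w=s_r^{j_1}g_1\cdots s_r^{j_D}g_D$ we have
$\partial_rw=\sum_kj_k\tau^{h(g_1\cdots g_{k-1})}$, with strictly increasing
exponents. So if $\partial_rw\neq\partial_rw'$, no nonzero coefficient of the
difference is divisible by $c_r$. If $\partial_rw=\partial_rw'$, the sequences
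$(g_k)$ and $(g_k')$ must differ, since otherwise the $j_k$ would agree too.
Deleting the letters $s_r^{\pm1}$ changes neither the heights nor the other
derivatives, so the hypothesis on $C$ applies.
\end{proof}

Now assume that all $h_i$ are positive. To each exponent $k$ occurring in
$\partial_iw$, where $0\leq i\leq r$, attach the open real interval $(k,k+h_i)$,
and let $I(w)$ be the union of all these intervals. A word $g$ of positive height
is a \emph{block} if $I(g)=(0,h(g))$. Blocks are analogous to Kesten's
irreducible bridges in the theory of self-avoiding walks.

Each letter $s_i$ is a block. So is the word
\begin{equation}\label{eq:three}
s_is_j^{-1}s_k\qquad\text{with } j\notin\{i,k\},\quad h_j\leq\min(h_i,h_k),
\end{equation}
whose intervals are $(0,h_i)$, $(h_i-h_j,h_i)$ and $(h_i-h_j,h_i-h_j+h_k)$.

\begin{lem}\label{lem:blocks}
Let $C$ be a set of blocks for which the tuples
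$(\partial_0g,\dots,\partial_rg)$ are distinct. Suppose that for each $i\geq1$
there is a set of $c_i$ consecutive integers which contains $0$ and the
coefficients of $\partial_ig$ for all $g\in C$. Then $C$ is a
$(c_1,\dots,c_r)$-code.
\end{lem}

\begin{proof}
The exponents in $\partial_ig$ lie in $[0,h(g))$. Hence different factors of a
product $w$ contribute different exponents to $\partial_iw$, and for $i\geq1$ the
coefficients of $\partial_iw-\partial_iw'$ have absolute value less than $c_i$.
Suppose that $h(w)=h(w')$ and that $\partial_iw=\partial_iw'$ for all $i\geq1$.
Then $\partial_0w=\partial_0w'$ by \eqref{eq:fox}. The connected components of
$I(w)=I(w')$ determine the heights of the successive factors, and hence their
derivatives. So the two sequences coincide.
\end{proof}

\section{Lamplighter groups viewed over a principal ideal domain}

Let $\mathcal R$ be the ring obtained from $\Lambda$ by inverting all Laurent
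polynomials whose coefficients have greatest common divisor $1$. By Gauss's
lemma, each nonzero element of $\mathcal R$ is a unit times a unique positive
integer, and $c\mathcal R\cap\Lambda=c\Lambda$ for $c\geq1$. Therefore
$\mathcal R$ is a principal ideal domain with the same primes as $\Z$.

A finitely generated torsion $\mathcal R$-module $N$ thus has positive integers
$n_1,n_2,\dots$ as invariant factors, where $n_{j+1}\mid n_j$ and $n_j=1$ for
large $j$. We put $f_N=\prod_jf_{n_j}$. The \emph{order} $\prod_jn_j$ is
multiplicative in short exact sequences.

Summing geometric progressions gives
\begin{equation}\label{eq:eps}
f_c=(1-\varepsilon_c)f_\infty,\qquad
\varepsilon_c=\begin{cases}z^{c/2}&\text{for even }c,\\
2z^{(c+1)/2}/(1+z)&\text{for odd }c.\end{cases}
\end{equation}

\begin{lem}\label{lem:concave}
For $z\leq1/2$ and positive integers $c,p,q$ we have
$f_cf_{cpq}\leq f_{cp}f_{cq}$.
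\end{lem}

\begin{proof}
We may assume $p,q\geq2$. If $c\geq2$, then $\varepsilon_c\geq2z^c$ by
\eqref{eq:eps}, so
\[
f_{cp}f_{cq}\geq f_{2c}^2=(1-z^c)^2f_\infty^2\geq(1-\varepsilon_c)f_\infty^2
\geq f_cf_{cpq}.
\]
Let $c=1$. If $p=q=2$, we use $f_4=f_2^2$. Otherwise
$f_pf_q\geq(1+z)(1+2z)\geq f_\infty$, because $(1+2z)(1-z)\geq1$.
\end{proof}

\begin{lem}\label{lem:interlace}
Let $N'\subset N$ be finitely generated torsion $\mathcal R$-modules with
$N/N'\cong\mathcal R/c\mathcal R$. Then $f_N\leq f_cf_{N'}$ for $z\leq1/2$.
\end{lem}

\begin{proof}
Let $n_j$ and $n_j'$ be the invariant factors of $N$ and $N'$. For a positive
integer $q$, the module $qN$ can be generated by $j-1$ elements if and only if
$n_j\mid q$. The submodule $qN'$ needs no more generators than $qN$, and $qN$
needs at most one more than $qN'$. Hence $n_{j+1}\mid n_j'\mid n_j$.

Put $b_j=n_j/n_j'$ and $B_j=\prod_{i\geq j}b_i$. Comparing orders gives $B_1=c$.
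Since $b_i$ divides $n_i/n_{i+1}$, the number $B_{j+1}$ divides $n_{j+1}$, and
hence $n_j'$. Lemma \ref{lem:concave} for the triple
$(B_{j+1},\,b_j,\,n_j'/B_{j+1})$ reads
$f_{B_{j+1}}f_{n_j}\leq f_{B_j}f_{n_j'}$. Multiply these inequalities over all
$j$.
\end{proof}

\begin{prop}\label{prop:orders}
Let $A\neq0$ be a finite abelian group, and let $s_0,\dots,s_r$ generate
$A\wr\Z$, with heights $h_0>0$ and $h_i\geq0$. There are positive integers
$c_1,\dots,c_r$ with the following properties.

(a) $\min(1,z\prod_if_{c_i})\geq\min(1,zf_A)$ for all $z$.

(b) After the letters with $c_i=1$ are discarded, every code for the remaining
$c_i$ is free in $A\wr\Z$.
\end{prop}

\begin{proof}
The module $N=\mathcal R\otimes_\Lambda A[\tau^{\pm1}]$ has the same invariant
factors as $A$. Let $N_i$ be its submodule generated by $u_1,\dots,u_i$, with
$N_0=0$. Every element $(v,0)$ is represented by a word, so \eqref{eq:u} gives
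$(\tau^{h_0}-1)v\in N_r$. As $\tau^{h_0}-1$ is a unit of $\mathcal R$, we get
$N_r=N$. Define $c_i$ by $N_i/N_{i-1}\cong\mathcal R/c_i\mathcal R$.

For $z\leq1/2$, part (a) follows from Lemma \ref{lem:interlace}. If $|A|\geq3$,
then $f_A(1/2)\geq2$, so both sides equal $1$ for $z\geq1/2$. If $|A|=2$, then
$\prod c_i=2$ and $\prod f_{c_i}=f_A$.

For (b), let $w$ and $w'$ represent the same element, and put
$P_i=\partial_iw-\partial_iw'$. Then $h(w)=h(w')$, and $\sum_{i\geq1}P_iu_i=0$ by
\eqref{eq:u}. If $i\geq1$ is the largest index with $P_i\neq0$, then
$P_iu_i\in N_{i-1}$, and so $P_i\in c_i\mathcal R\cap\Lambda=c_i\Lambda$. Hence
$w$ and $w'$ cannot come from different sequences in a code.
\end{proof}

\section{Computations and estimates of growth rates}\label{sec:comp}

In this section $\lambda=n/m$ with coprime $n>|m|\geq1$, and
$z_\lambda=1/\omega(\Gamma_\lambda,\{a,t\})$. We compute $z_\lambda$ from digit
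expansions in base $\lambda$. For $m=1$ the normal form below and the reduction
to it are those of Taback and Walker \cite{TW}, and the values in
Lemma \ref{lem:values}(b) go back to \cite{CEG}.

A string of integer digits $(d_0,\dots,d_{D-1})$ has the \emph{value}
$\sum d_j\lambda^j\in\Z/n^D\Z$ and the \emph{cost} $D+\sum|d_j|$. The cost is the
length of the word $a^{d_0}t\cdots a^{d_{D-1}}t$. For $\xi\in\Z/n^D\Z$ let
$\nu_D(\xi)$ be the least $\sum|d_j|$ over the strings of value $\xi$. Among the
strings attaining this minimum, choose one for which $(|d_0|,|d_1|,\dots)$ is
lexicographically least, and call it \emph{optimal}. Put
\[
Z(z)=\sum_{D\geq0}\ \sum_{\xi\in\Z/n^D\Z}z^{D+\nu_D(\xi)} .
\]

\begin{lem}\label{lem:radius}
The radius of convergence of $Z$ is $z_\lambda$.
\end{lem}

\begin{proof}
Let $E(N)$ be the number of pairs $(D,\xi)$ with $D+\nu_D(\xi)\leq N$. Different
optimal strings give different elements of $\Gamma_\lambda$, so
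$E(N)\leq F_{\Gamma_\lambda,\{a,t\}}(N)$.

Conversely, take a word of length at most $N$, and let $k,\dots,k+D-1$ be the
heights taken by its prefixes. It represents $(\lambda^kv,h)$, where
$|k|,|h|\leq N$ and $v=\sum_{j=0}^{D-1}d_j\lambda^j\in\mathbb Q$ with
$D+\sum|d_j|\leq N+1$. The integer $m^{D-1}v$ has absolute value at most
$Nn^{D-1}$. So $D$ and the class of $v$ modulo $n^D$ leave at most $2N+1$
possibilities for $v$. Therefore
$F_{\Gamma_\lambda,\{a,t\}}(N)\leq(2N+1)^3E(N+1)$.
\end{proof}

Replacing $d_j$ by $(-1)^jd_j$ shows that $\nu_D$ is the same for $\lambda$ and
$-\lambda$. So $z_{-\lambda}=z_\lambda$, and in the proofs of this section we
assume $m>0$.

A \emph{carry} at $j$ replaces $(d_j,d_{j+1})$ by $(d_j-n,d_{j+1}+m)$, a digit of
index $D$ being dropped. It preserves the value. If $d_j\geq(n+m)/2$, it
decreases $|d_j|$ and does not increase the cost. The same applies with all signs
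reversed, so optimal strings satisfy
\begin{equation}\label{eq:digits}
|d_j|<(n+|m|)/2<n .
\end{equation}

For a finite list of nonempty strings, let $U(z)$ be the sum of
$z^{\mathrm{cost}}$ over the list. Suppose that every optimal string is a
concatenation of strings from the list, possibly followed by one more digit. Then
$Z\leq2n\sum_kU^k$, and Lemma \ref{lem:radius} gives
\begin{equation}\label{eq:U}
U(z_\lambda)\geq1 .
\end{equation}

\begin{lem}\label{lem:values}
(a) We have $\gamma_n\leq1/z_\lambda\leq\gamma_{n+|m|}$.

(b) If $|m|=1$, then $1/z_\lambda$ equals $\gamma_n$ for odd $n$ and $\beta_n$
for even $n$.
\end{lem}

\begin{proof}
(a) The strings of $D$ digits from $J_n$ have distinct values, so
$Z\geq\sum_D(zf_n)^D$. This gives the first inequality. The second follows from
\eqref{eq:digits} and \eqref{eq:U}, with $U=zf_{n+m}$.

(b) For odd $n$ the digits in \eqref{eq:digits} lie in $J_n$, so we may take
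$U=zf_n$. Let $n=2k$, so that optimal strings have $|d_j|\leq k$. Suppose that
$d_j=k$ and $j<D-1$. If $d_{j+1}<0$, a carry at $j$ lowers the cost. If
$d_{j+1}=k$, carries at $j$ and $j+1$ turn $(k,k,d_{j+2})$ into
$(-k,1-k,d_{j+2}+1)$, which also contradicts optimality. So \eqref{eq:U} holds
for the list
\[
(d)\quad(|d|<k),\qquad \pm(k,d)\quad(0\leq d<k).
\]
The values of the one-digit strings are distinct modulo $n$ and not congruent to
$k$. The values $\pm k(2d+1)$ of the others are congruent to $k$ modulo $n$ and
distinct modulo $n^2$. Hence different concatenations with the same number of
digits have different values, and $Z\geq\sum_iU^i$. It follows that
$U(z_\lambda)=1$. Since $U=z+2(z^2+\dots+z^{n+1})-2z^{k+1}$, this says that
$1/z_\lambda=\beta_n$.
\end{proof}

\begin{lem}\label{lem:algebraic}
The number $1/z_\lambda$ is an effectively computable algebraic integer. For
$\lambda=3/2$ it is the positive root of $x^5-x^3-4x^2-4x-2$.
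\end{lem}

\begin{proof}
The function $\nu_D$ is even, and $|\nu_D(\xi+1)-\nu_D(\xi)|\leq1$. When $r$ runs
through a set of residues modulo $n$ and $\zeta$ through $\Z/n^{D-1}\Z$, the
element $r+\lambda\zeta$ runs once through $\Z/n^D\Z$. Separating the first digit
gives, for any integer $r$,
\begin{equation}\label{eq:rec}
\nu_D(r+\lambda\zeta)=\min_{q\,:\,|r-nq|<n}\big(|r-nq|+\nu_{D-1}(\zeta+mq)\big),
\end{equation}
where the restriction on $q$ is justified by \eqref{eq:digits}.

Put $K=2mn$, and let $\Phi$ be the finite set of functions
$\phi\colon\{-K,\dots,K\}\to\{0,\dots,2K\}$ with minimum $0$. Set
\[
\nu_D^\phi(\xi)=\min_j\big(\phi(j)+\nu_D(\xi+j)\big).
\]
For $\phi(j)=|j|$ this is $\nu_D$. Let $0\leq r<n$, and apply \eqref{eq:rec} to
each $r+j$. The shifts that occur satisfy $|mq|\leq m(K+2n)/n\leq K$. So
$\nu_D^\phi(r+\lambda\zeta)$ is the minimum of $\chi(j)+\nu_{D-1}(\zeta+j)$ over
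$|j|\leq K$, for a function $\chi$ with values in $\{0,1,\dots,\infty\}$ which
depends only on $\phi$ and $r$. Put $e=\min\chi$ and
$\psi=\min(\chi-e,2K)\in\Phi$. By the Lipschitz property of $\nu_{D-1}$, the
truncation does not affect the minimum. Thus
\[
\nu_D^\phi(r+\lambda\zeta)=e+\nu_{D-1}^\psi(\zeta).
\]
Consequently the vectors $V_D=(\sum_\xi z^{\nu_D^\phi(\xi)})_{\phi\in\Phi}$
satisfy $V_D=T(z)V_{D-1}$ for an explicit matrix $T(z)$ over $\Z[z]$. So $Z$ is a
computable rational function with denominator $\det(I-zT(z))$. This integer
polynomial has constant term $1$, and it vanishes at $z_\lambda$ by Pringsheim's
theorem. The first claim follows.

For $\lambda=3/2$ four functions suffice. Omitting the index $D$, they are $\nu$
and
\begin{gather*}
P(\xi)=\min(\nu(\xi),1+\nu(\xi+2)),\qquad Q(\xi)=\min(\nu(\xi),\nu(\xi+2)),\\
R(\xi)=\min(P(\xi),P(-\xi)).
\end{gather*}
Their values at $r+\lambda\zeta$ are expressed by the functions of index $D-1$ as
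follows.
\[
\begin{array}{c|ccc}
 & r=0 & r=1 & r=-1\\ \hline
\nu & \nu(\zeta) & 1+P(\zeta) & 1+P(-\zeta)\\
P & \nu(\zeta) & 1+Q(\zeta) & 1+P(-\zeta)\\
Q & P(\zeta) & P(-\zeta-2) & 1+R(\zeta)\\
R & \nu(\zeta) & 1+Q(\zeta) & 1+Q(-\zeta)
\end{array}
\]
The first row is \eqref{eq:rec}. The other rows follow from it, using
$3+\lambda\zeta=\lambda(\zeta+2)$ and $|\nu(\zeta+2)-\nu(\zeta)|\leq2$. So we may
take
\[
T(z)=\begin{pmatrix}1&2z&0&0\\1&z&z&0\\0&2&0&z\\1&0&2z&0\end{pmatrix},
\]
for which $\det(I-zT(z))=(1-z)(1-z^2-4z^3-4z^4-2z^5)$. The matrix $zT(z)$ is
nonnegative and irreducible, and all entries of $V_0$ equal $1$. Hence $Z(z)$
converges exactly when the Perron eigenvalue of $zT(z)$ is less than $1$.
Therefore $z_{3/2}$ is the least positive root of the determinant.
\end{proof}

The last lemma of this section will be used for two generators of positive
height. Let $\Delta_c(z)=\sum_{j\in J_c}z^{|2j-1|}$, the sum of the first $c$
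terms of $z,z,z^3,z^3,z^5,\dots$.

\begin{lem}\label{lem:Delta}
(a) $\Delta_c\geq\min(1,zf_c)$ for all $c\geq2$ and all $z$.

(b) $\Delta_n(z_\lambda)\geq1$.
\end{lem}

\begin{proof}
The product $(1-z^2)\Delta_c$ equals $2z-2z^{c+1}$ for even $c$ and
$2z-z^c-z^{c+2}$ for odd $c$. In both cases
\begin{equation}\label{eq:Delta}
(1-z^2)\Delta_c\geq2z-z^c(1+z^2).
\end{equation}

(a) The case $c=2$ is clear, so let $c\geq3$. By monotonicity we may assume that
$zf_c\leq1$. By \eqref{eq:eps} this means $z^2+2z-1\leq z(1+z)\varepsilon_c$.
Since $(1+z)\varepsilon_c\geq2z^{(c+1)/2}$, we get
\begin{align*}
(1-z^2)(\Delta_c-zf_c)&\geq-z(z^2+2z-1)+z(1+z)^2\varepsilon_c-z^c(1+z^2)\\
&\geq z(1+z)\varepsilon_c-2z^c\geq2z^{(c+3)/2}-2z^c\geq0 .
\end{align*}

(b) If $n=2$, then $z_\lambda\geq1/\gamma_3=1/2$ by Lemma \ref{lem:values}(a),
and $\Delta_2=2z$. Let $n\geq3$. We claim that in an optimal string a digit
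$\pm(n-1)$ can only be followed by $0$. Suppose that $d_j=n-1$, which forces
$m=n-1$ by \eqref{eq:digits}. If $d_{j+1}<0$, a carry at $j$ lowers the cost. If
$d_{j+1}>0$, carries at $j$ and $j+1$ produce the digits
$(-1,\,d_{j+1}-1,\,d_{j+2}+n-1)$. This decreases $|d_j|$ without increasing the
cost, and the claim is proved.

So \eqref{eq:U} holds for the list consisting of $(d)$ with $|d|\leq n-2$ and of
$(\pm(n-1),0)$. For this list $U=z(1+z-2z^{n-1})/(1-z)+2z^{n+1}$. At
$z=z_\lambda$ we obtain
\[
z^2+2z-1\geq2z^n(1-z+z^2)\geq z^n(1+z^2),
\]
and \eqref{eq:Delta} gives $\Delta_n(z_\lambda)\geq1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cyclic}, \ref{thm:wreath} and \ref{thm:BS}}

It remains to construct codes in letters of positive height. We start with two
letters $x=s_0$ and $y=s_1$ of heights $l$ and $L$, where $0<l\leq L$, and we
write $\partial=\partial_1$. The words used below for $l=L$ and in Cases 1--3 are
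taken from Cases 2a--2d of the proof of \cite[Theorem 2]{BT}.

\begin{prop}\label{prop:two}
Let $c\geq2$.

(a) If $l=L$ or $c\leq3$, there is a $(c)$-code of weight $\Delta_c$.

(b) If $l<L$ and $c\geq4$, there is a $(c)$-code $C$ with
$W_C\geq\min(1,zf_\infty)$ for all $z$.
\end{prop}

\begin{proof}
(a) We apply Lemma \ref{lem:blocks}. For $c=2$ take $\{x,y\}$, and for $c=3$ take
$\{x,y,yx^{-1}y\}$. If $l=L$, take for each $j\in J_c$ the freely reduced form of
$(yx^{-1})^jx$. It is a block of length $|2j-1|$ whose derivative $\partial$ is
the constant $j$.

(b) In checking the code condition we may cancel common initial terms. So we
assume that the two sequences begin with different elements of $C$. Neither is
empty, since their products have the same height.

\smallskip
\noindent\textsc{Case 1.} $L>2l$. Let
\[
C=\{x^ky:k\geq-2\}\cup\{x^ky^{-1}xy:k\geq1\}.
\]
The derivatives of these words are $\tau^{kl}$ and
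$-\tau^{kl-L}+\tau^{(k+1)l-L}$. For every $g\in C$ the exponents of $\partial g$
lie in $(-L,\,h(g)-L]$. So the lowest term of $\partial w$, for a product $w$, is
that of its first factor. These lowest terms are distinct and have coefficients
$\pm1$. Hence the lowest coefficient of $\partial w-\partial w'$ is $\pm1$ or
$\pm2$, and $C$ is a $(c)$-code. Its weight is
$z^2+z^3+(z+z^4)/(1-z)=zf_\infty$.

\smallskip
\noindent\textsc{Case 2.} $L=2l$. Let $C$ consist of the seven words below. For
each of them, $\partial g$ is a combination of $1,\tau^l,\dots,\tau^{h(g)-l}$,
and we list the coefficients:
\begin{gather*}
x:(0),\qquad y:(1,0),\qquad yx^{-1}y:(1,1,0),\qquad yx^{-1}yx^{-1}y:(1,1,1,0),\\
yx^{-2}y:(2,0),\qquad x^2y^{-1}x:(-1),\qquad yxy^{-1}x:(1,-1).
\end{gather*}
Multiplying words concatenates these lists. No list is a prefix of another, and
the entries differ by at most $3$. So $C$ is a $(c)$-code. Its weight
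$W_C=2z+z^3+3z^4+z^5$ satisfies
\[
(1-z)(W_C-zf_\infty)=z(1-2z-z^2)(1-z+z^3).
\]
Thus $W_C\geq zf_\infty$ for $z\leq\sqrt2-1$. At $z=\sqrt2-1$ both sides equal
$1$, so $W_C\geq1$ for larger $z$.

\smallskip
\noindent\textsc{Case 3.} $l<L<2l$. Let $C$ consist of the following five words.
\[
\begin{array}{c|ccccc}
g & x & y & yx^{-1}y & yx^{-2}y & xy^{-1}x\\ \hline
h(g) & l & L & 2L-l & 2L-2l & 2l-L\\
\partial g & 0 & 1 & 1+\tau^{L-l} & \tau^{L-2l}+1 & -\tau^{l-L}
\end{array}
\]
Powers of $x$ have derivative $0$. Any other product has the form $w=x^kgw_1$
with $g\in C\setminus\{x\}$. All exponents in the table exceed $-l$, so $w_1$
contributes to $\partial w$ only exponents greater than $kl+h(g)-l$. In each of
the last four columns, $h(g)-l$ is at least the lowest exponent of $\partial g$.
So the lowest term of $\partial w$ is, respectively,
\[
\tau^{kl},\qquad\tau^{kl},\qquad\tau^{kl+L-2l},\qquad-\tau^{kl+l-L}.
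\]
As $l$ does not divide $L$, this term determines $k$ and $g$, except that it does
not distinguish $y$ from $yx^{-1}y$. For these two words $w_1$ contributes only
exponents greater than $kl+L-l$, so the difference of the derivatives has lowest
term $\pm\tau^{kl+L-l}$. In all cases the lowest coefficient of
$\partial w-\partial w'$ is $\pm1$ or $\pm2$, and $C$ is a $(c)$-code. Its weight
$W_C=2z+2z^3+z^4$ satisfies
\[
(1-z)(W_C-zf_\infty)=z(1-2z-z^2)(1-z+z^2),
\]
and we conclude as in Case 2.
\end{proof}

\begin{prop}\label{prop:many}
Let $s_0,\dots,s_r$ have heights $0<h_0\leq\dots\leq h_e$ and
$h_{e+1}=\dots=h_r=0$. For all $c_1,\dots,c_r\geq2$ there is a
$(c_1,\dots,c_r)$-code $C$ such that
\[
W_C\geq\min(1,zf_{c_1}\cdots f_{c_r})\qquad\text{for all }z.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:elliptic} we may assume that $r=e$. For $e=0$ take $C=\{s_0\}$.
For $e=1$ use Proposition \ref{prop:two} and Lemma \ref{lem:Delta}(a). Let
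$e\geq2$.

\smallskip
\noindent\textsc{Case 1.} Either $e\geq5$, or some $c_i$ equals $2$. By
Lemma \ref{lem:blocks} the letters themselves form a code, of weight $(e+1)z$. It
suffices to show that $\prod f_{c_i}\leq e+1$ for $z\leq1/(e+1)$. In this range
$f_\infty\leq1+2/e$ and $f_2\leq1+1/(e+1)$. For $e\geq5$ we have
$(1+2/e)^e<e+1$, because $(7/5)^5<6$, $(4/3)^6<7$ and $\exp(2)<8$. For $e=2,3,4$,
with some $c_i=2$, the product is at most $8/3$, $125/36$, $81/20$ respectively,
which is again less than $e+1$.

\smallskip
\noindent\textsc{Case 2.} $e\in\{2,3,4\}$ and all $c_i\geq3$. Let $C$ consist of
$s_0,\dots,s_e$ and the following five blocks of the form \eqref{eq:three}, where
$ijk$ stands for $s_is_j^{-1}s_k$.
\[
\begin{array}{c|ccccc}
h_0<h_1<h_2 & 101 & 102 & 201 & 202 & 212\\
h_0=h_1<h_2 & 010 & 102 & 201 & 202 & 212\\
h_0<h_1=h_2 & 101 & 102 & 201 & 202 & 121\\
h_0=h_1=h_2 & 010 & 020 & 012 & 021 & 102
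\end{array}
\]
The values of the derivatives at $\tau=1$ are the exponent sums. They distinguish
all words of $C$ except $102$ and $201$. These two occur together only when
$h_0<h_2$, and their derivatives $\partial_1$ are $1$ and $\tau^{h_2-h_0}$. For
$i\geq1$ the coefficients of $\partial_i$ lie in $\{-1,0,1\}$, except that in the
third row those of $\partial_1$ lie in $\{0,1,2\}$. By Lemma \ref{lem:blocks},
$C$ is a code, and $W_C=(e+1)z+5z^3$.

Put $z_2=5/17$, $z_3=4/17$ and $z_4=6/31$. The values of $f_\infty$ at these
points are $11/6$, $21/13$ and $37/25$, and substitution gives
\[
f_\infty(z_e)^e<1/z_e<e+1+5z_e^2\qquad(e=2,3,4).
\]
Hence $W_C\geq1$ for $z\geq z_e$. The coefficient of $z^2$ in $f_\infty^e$ is
$2e^2>5$, so $f_\infty^e-5z^2$ has nonnegative coefficients and is increasing.
Hence $W_C\geq zf_\infty^e$ for $z\leq z_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
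By \cite[Theorem 4.1]{Parry}, if a group has growth series $f$ with respect to a
finite generating set $X$, then the growth rate of its wreath product with $\Z$,
with respect to $X\cup\{t\}$, is the reciprocal of the least positive solution of
$zf(z)=1$. So the generating set in the statement has growth rate $\gamma_A$.

We prove the lower bound for any group $G$ with an epimorphism onto $A\wr\Z$ and
any finite generating set $S$ of $G$. Let $q\geq2$ be a multiple of all the $n_j$
in \eqref{eq:A}. The group $A_q=A/qA$ is finite and nontrivial, and
$f_{A_q}=f_q^df_{n_1}\cdots f_{n_k}$ tends to $f_A$ as $q\to\infty$. Some element
of $S$ has nonzero height. After inverting and reordering elements of $S$, we may
assume that their heights are as in Proposition \ref{prop:many}. Propositions
\ref{prop:orders} and \ref{prop:many} then give a set $C$ of words in $S$, of
positive height, which is free in $A_q\wr\Z$ and has
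$W_C\geq\min(1,zf_{A_q})$.

Apply Lemma \ref{lem:count} with $\theta=1$ and let $q\to\infty$. This gives
\begin{equation}\label{eq:final}
\theta\min(1,zf_A(z))\leq1\qquad\text{and}\qquad zf_A(z)\leq1
\end{equation}
for all $z<1/\omega(G,S)$, the second inequality being the limit of
$zf_{A_q}(z)<1$. Therefore $\omega(G,S)\geq\gamma_A$.

We note for later use that if some $b\in G$ is independent for $G\to A\wr\Z$,
then \eqref{eq:final} also holds with $\theta=1+z^{\ell_{G,S}(b)}$. Letting $z$
increase to $1/\omega(G,S)$, we then get $\omega(G,S)>\gamma_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Let $G$ be $\Gamma_\lambda$ or $BS(m,n)$, and let $S$ be a finite generating set
of $G$. We first show that $\omega(G,S)\geq1/z_\lambda$, with strict inequality
if the kernel of $G\to\Gamma_\lambda$ contains an independent element.

Choose $x\in S$ of nonzero height. The height is injective on the centralizer of
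$x$ in $\Gamma_\lambda$, so this centralizer is abelian. Hence some $y\in S$ does
not commute with $x$ in $\Gamma_\lambda$. After inverting and exchanging $x$ and
$y$ if necessary, either $0<h(x)\leq h(y)$ or $h(y)=0<h(x)$. Apply \eqref{eq:u}
with $s_0=x$ and $s_1=y$. Since $u_1$ is a nonzero rational number, two words in
$x,y$ which are equal in $\Gamma_\lambda$ satisfy
\begin{equation}\label{eq:root}
h(w)=h(w'),\qquad(\partial w)(\lambda)=(\partial w')(\lambda).
\end{equation}
By the rational root theorem, a nonzero element of $\Lambda$ vanishing at $n/m$
has lowest coefficient divisible by $n$. So every $(n)$-code is free. Recall also
that $z_\lambda f_{n+|m|}(z_\lambda)\geq1$, by Lemma \ref{lem:values}(a).

\smallskip
\noindent\textsc{Case 1.} $h(y)>0$. Proposition \ref{prop:two} with $c=n$ and
Lemma \ref{lem:Delta}(b) give a free set $C$ with $W_C(z_\lambda)\geq1$. By
Lemma \ref{lem:count} we have $\theta W_C(z)<1$ for $z<1/\omega(G,S)$, so
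$1/\omega(G,S)\leq z_\lambda$. If there is an independent element $b$, equality
is impossible: letting $z$ increase to $z_\lambda$ would give
$1+z_\lambda^{\ell_{G,S}(b)}\leq1$.

\smallskip
\noindent\textsc{Case 2.} $h(y)=0$ and $h(x)=l\geq2$. Let
$C=\{y^jx:j\in J_{n^2}\}$, which is an $(n^2)$-code by Lemma \ref{lem:elliptic}.
The derivatives of products of these words are polynomials in $\tau^l$, and the
numerator of $\lambda^l$ is divisible by $n^2$. So $C$ is free by
\eqref{eq:root}. Its weight is $zf_{n^2}\geq zf_{n+|m|}$, and we conclude as in
Case 1.

\smallskip
\noindent\textsc{Case 3.} $h(y)=0$ and $h(x)=1$. Let $\mathcal W$ consist of the
sequences $(y^{d_0}x,\dots,y^{d_{D-1}}x)$ given by the optimal strings. Their
products are distinct by \eqref{eq:root}, and each term has length at most $n$ by
\eqref{eq:digits}. So Lemma \ref{lem:count} shows that $Z$ converges at
$z\theta^{1/n}$ whenever $z<1/\omega(G,S)$. By Lemma \ref{lem:radius},
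$z\theta^{1/n}\leq z_\lambda$. Letting $z$ increase to $1/\omega(G,S)$ gives both
claims.

\smallskip
This proves that $\Omega(\Gamma_\lambda)=1/z_\lambda\leq\Omega(BS(m,n))$. For the
opposite inequality we use the classical observation that $BS(m,n)$, with
suitable generators, approximates $\Gamma_\lambda$; compare \cite{BS}. In
$BS(m,n)$ put $a_N=a^{(mn)^N}$. Then $ta_Nt^{-1}=a_{N-1}^{n^2}$ and
$t^{-1}a_Nt=a_{N-1}^{m^2}$. As $m$ and $n$ are coprime, induction shows that
$S_N=\{a_N,t\}$ generates $BS(m,n)$. For $|j|\leq N$ we have
$t^ja_Nt^{-j}=a^{(mn)^N\lambda^j}$. So a word of length at most $N$ in $a_N,t$
equals $a^{(mn)^Nv}t^h$, where $(v,h)\in\Gamma_\lambda$ is the value of the same
word in $a,t$. Hence
\[
\omega(BS(m,n),S_N)\leq F_{BS(m,n),S_N}(N)^{1/N}
\leq F_{\Gamma_\lambda,\{a,t\}}(N)^{1/N},
\]
and the right-hand side tends to $1/z_\lambda$.

Now let $|m|\geq2$. We must find an independent element in the kernel $K$ of
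$BS(m,n)\to\Gamma_\lambda$. By Britton's lemma, $[a,tat^{-1}]$ is a nontrivial
element of $K$. Since $K$ meets the conjugates of $\langle a\rangle$ trivially,
it acts freely on the Bass-Serre tree. So $K$ is free, and $K/[K,K]$ is the
nonzero group of finitely supported $1$-cycles of the quotient graph $X$. The
edges of the tree are the cosets $g\langle a^n\rangle$, so the edges of $X$ have
well-defined heights $h(g)$. Conjugation by an element $p$ acts on $K/[K,K]$
through the automorphism of $X$ induced by $p$, which adds $h(p)$ to all heights.
Take $b\in K\setminus[K,K]$. If $p_1,\dots,p_D$ have distinct heights, the cycles
of the elements $p_ibp_i^{-1}$ have their lowest edges at distinct heights, and
are therefore linearly independent. So $b$ is independent, and no generating set
realizes $\Omega(BS(m,n))$.

The remaining assertions are Lemmas \ref{lem:values}(a) and \ref{lem:algebraic}.
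\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
For $\mathcal L_n$ apply Theorem \ref{thm:wreath} and substitute $x=1/z$ in the
equation $zf_n(z)=1$. For $BS(1,\pm n)\cong\Gamma_{\pm n}$ apply
Theorem \ref{thm:BS} and Lemma \ref{lem:values}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonabelian}]
Let $b$ be a nontrivial element of $[F,F]$ placed at the site $0$. Each conjugate
$pbp^{-1}$ is supported exactly at the site $h(p)$, so $b$ is independent for
$F\wr\Z\to\Z^d\wr\Z$. By the end of the proof of Theorem \ref{thm:wreath},
$\omega(F\wr\Z,S)>\gamma_{\Z^d}$ for every $S$.

Choose generators $g_1,\dots,g_k$ of $F$ such that $g_1,\dots,g_d$ map to a basis
of $\Z^d$ and the others lie in $[F,F]$. Given $N$, let $\hat g_i$ be the element
$g_i$ placed at the site $2^i(2N+1)$. Put
$b_1=\hat g_1\hat g_{d+1}\cdots\hat g_k$ and $b_i=\hat g_i$ for $2\leq i\leq d$.
Let $H$ be the subgroup generated by $S_N=\{t,b_1,\dots,b_d\}$.

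For each $i\leq k$, let $y_i\in H$ be the translate of the generator involving
$\hat g_i$ which has $g_i$ at the site $0$. The differences $2^i-2^j$ with
$i\neq j$ are distinct, so for $i\neq j$ the supports of $y_i$ and $y_j$ meet at
most in $0$. Hence $[y_i,y_j]$ is the element $[g_i,g_j]$ placed at $0$.
Conjugating by words in the $y_i$, and then by powers of $t$, we see that $H$
contains $\bigoplus_\Z[F,F]$. Since $H$ also maps onto $\Z^d\wr\Z$, we have
$H=F\wr\Z$.

The elements $t^jb_it^{-j}$ with $|j|\leq N$ have disjoint supports, so they
commute. Therefore the ball of radius $N$ for $S_N$ is no larger than the ball of
radius $N$ for the canonical generators of $\Z^d\wr\Z$. Taking $N$-th roots and
letting $N\to\infty$ gives $\Omega(F\wr\Z)\leq\gamma_{\Z^d}$.
\end{proof}

\begin{rem}\label{rem:simple}
Let $F$ be a nontrivial finite perfect group generated by involutions
$g_1,\dots,g_k$, such as the alternating group on five letters. The same
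construction shows that $t$ and the involution $\hat g_1\cdots\hat g_k$ generate
$F\wr\Z$, and that $\Omega(F\wr\Z)\leq\gamma_2=(1+\sqrt5)/2$. On the other hand,
$F\wr\Z$ is an ascending HNN extension of $\bigoplus_{j\geq0}F$ in which the
proper associated subgroup is normal of index $|F|$. So Mann's bound gives
$\Omega(F\wr\Z)=(1+\sqrt5)/2$. In particular the inequality
$\Omega(G)\geq\gamma_p$, proved in \cite[Theorem 2]{BT} for such extensions of
prime index $p$, has no analogue for the index $60$.
\end{rem}

\end{document}
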